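\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vv}{\mathbf{v}}
\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Perf}{Perf}
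\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Formality beyond polystability on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaledin and Lehn conjectured, and Budur and Zhang proved, that $\RHom^\bullet(F,F)$ is formal when $F$ is a polystable sheaf on a K3 surface. We replace polystability by a weaker condition, the vanishing of the first Hochschild homology of the Yoneda algebra of $F$. For semistable sheaves and a generic polarization we prove that this condition is also necessary. With no stability assumption, we show that an indecomposable derived object has a formal endomorphism algebra if and only if it is simple and has no negative self-extensions. The obstruction comes from $2$-periodic complexes.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective K3 or abelian surface. We call an object $F$ of $D^b(X)=D^b(\mathrm{Coh}(X))$ \emph{formal} if the DG algebra $\RHom^\bullet(F,F)$ is quasi-isomorphic to the Yoneda algebra $\Ext^\bullet(F,F)$ with zero differential. The Yoneda product then determines the deformation theory of $F$, as well as the thick subcategory $\thick(F)$ that it generates. Kaledin and Lehn \cite{KL07} conjectured that polystable sheaves on a generically polarized K3 surface are formal. After partial results in \cite{KL07,Zha12}, Budur and Zhang \cite{BZ19} proved this for all polarizations and for generic Bridgeland stability conditions.

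In this article we ask exactly which objects are formal. Objects $Z_1,\dots,Z_r$ of a triangulated category form a \emph{semibrick} if
$$ \End(Z_i)=\CC,\qquad \Hom(Z_i,Z_j)=0\ \ (i\neq j),\qquad \Hom(Z_i,Z_j[k])=0\ \ (k<0,\text{ all } i,j). $$
For a graded algebra $A$, viewed as a DG algebra with zero differential, let $\Perf(A)$ be the category of perfect DG modules and $\HH_1(A)$ the Hochschild homology in total degree one. We prove two main results.

\begin{theorem}\label{thm:main}
Let $F\in D^b(X)$ and $A=\Ext^\bullet(F,F)$. Each of the following conditions implies the next:
\begin{itemize}
\item[(a)] $\Perf(A)$ is generated, as a thick subcategory, by a semibrick;
\item[(b)] $\HH_1(A)=0$;
\item[(c)] $F$ is formal.
\end{itemize}
Suppose that $F$ is semistable for a polarization or for a Bridgeland stability condition. If the latter is generic with respect to the Mukai vector of $F$, or if no stable factor of $F$ is rigid, then the three conditions are equivalent.
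\end{theorem}

\begin{theorem}\label{thm:indec}
An indecomposable object $F\in D^b(X)$ is formal if and only if $\End(F)=\CC$ and $\Ext^{<0}(F,F)=0$. In particular, an indecomposable coherent sheaf is formal if and only if it is simple.

More generally, let $F$ be any formal object, and let $G_j$, $j\in\ZZ/n$, be indecomposable direct summands of $F$, with $n\geq1$. If there are non-zero non-invertible morphisms $G_j\to G_{j+1}[k_j]$ for all $j$, then $\sum_j k_j\geq 1$.
\end{theorem}

If $F$ is polystable, the indecomposable summands of the free module $A$, taken up to isomorphism, form a semibrick. So Theorem \ref{thm:main} contains the results of \cite{BZ19}. In the setting of the original conjecture, it characterizes the formal objects among all semistable sheaves, and shows that their formality depends only on the Yoneda algebra.

The theorem of \cite{BZ19} has been extended to other surfaces and categories in \cite{BMM21,Dav24,AS23,CPZ24,Man26}. The closest result to ours is that of Davison \cite{Dav24}, by which the direct sum of a semibrick in a $2$-Calabi--Yau category is formal. It gives the ``if'' part of Theorem \ref{thm:indec}. These extensions concern objects with semisimple endomorphism algebra. Formal semistable sheaves are much more varied: on every $X$, the path algebra of every acyclic quiver is the endomorphism algebra of one of them (Proposition \ref{prop:examples}). In the negative direction, Lekili and Ueda \cite{LU22} found non-formal split generators on certain K3 surfaces. Theorem \ref{thm:indec} rests on the following obstruction, which applies to every object.

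\begin{proposition}\label{prop:trace}
Let $F\in D^b(X)$ be formal and $A=\Ext^\bullet(F,F)$. Let $U$ be a finite-dimensional $\ZZ/2$-graded vector space, and let $\tau$ be the supertrace on $A_U=\End(U)\otimes A$ given by Serre duality. Let $x=\sum_i x_i$, with $x_i\in\End(U)\otimes A^i$, be an odd element such that $x^2=0$. Then $\sum_i i\,\tau(x_i\,x)=0$.
\end{proposition}

Formality turns such an element $x$ into a one-parameter family of $2$-periodic complexes of sheaves. The family has two Kodaira--Spencer classes, one from the parameter and one from rescaling the differential. We show that on a surface their product is torsion, and the identity follows by taking its trace.

The sufficient and the necessary conditions also meet for some decomposable objects which need not be semistable. If $S$ is spherical and $G$ is indecomposable, the formality of $S\oplus G$ is decided by a Petri map (Theorem \ref{thm:petri}). For example, if $L$ is a globally generated line bundle on a smooth curve in a K3 surface, then $\cO_X\oplus L$ is formal exactly when the Lazarsfeld--Mukai bundle of $L$ is simple. It also follows that the conjecture of Kaledin and Lehn becomes false if Gieseker stability is replaced by slope stability.

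We do not classify all decomposable formal objects. The implication (c)$\Rightarrow$(b) fails for some of them, see Remark \ref{rmk:kummer}. We do not know whether it holds for all semistable sheaves when the polarization is not generic and rigid stable factors are present.

The ground field is $\CC$. We fix a symplectic form on $X$. It gives traces $\tr\colon\Ext^2(F,F)\to\CC$, extended by zero to other degrees, such that $\tr(ab)$ is a perfect graded symmetric pairing. An object $S$ is \emph{rigid} if $\Ext^1(S,S)=0$. Of genericity with respect to $\vv$ we use only that the stable factors of a semistable object of class $\vv$ have Mukai vectors proportional to $\vv$. We prove (a)$\Rightarrow$(b)$\Rightarrow$(c) in \S\ref{sec:morita} and Proposition \ref{prop:trace} in \S\ref{sec:periodic}. The proofs of Theorems \ref{thm:main} and \ref{thm:indec} are completed in \S\ref{sec:geometry}.

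\section{Formality via Morita Invariance}\label{sec:morita}

\subsection{Generalities on Hochschild and cyclic homology}

Let $A$ be a finite-dimensional graded algebra. A Hochschild chain $a_0\otimes\dots\otimes a_n$ has \emph{length} $n$ and \emph{weight} $w=\sum\deg a_i$. We use Koszul signs throughout, and write $\HH_{n,w}(A)$ and $\HC_{n,w}(A)$ for the Hochschild and cyclic homology in length $n$ and weight $w$. The total homological degree is $n-w$, so that
$$ \HH_1(A)=\bigoplus_w \HH_{w+1,w}(A). $$
We need three classical facts.

\begin{enumerate}
\item Hochschild homology of DG categories is invariant under derived Morita equivalence \cite[\S5.3]{Kel06}.
\item A derivation acts as zero on the image of the periodicity operator of cyclic homology \cite{Goo85}, \cite[\S4.1]{Lod98}. Applied to the derivation $a\mapsto(\deg a)a$, this shows that the periodicity operator vanishes in weight $w\ne0$. By Connes' exact sequence we get injections
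\begin{equation}\label{eqn:inj}
\HC_{n,w}(A)\hookrightarrow\HH_{n+1,w}(A)\qquad(w\neq0).
\end{equation}
\item Let $\cA$ be a DG algebra with finite-dimensional cohomology $A$, and with a closed graded trace which induces a perfect pairing on $A$. Then $\cA$ has a minimal $A_\infty$-model $(A,m_2,m_3,\dots)$ which is \emph{cyclic}: the forms $\tr(a_0\,m_n(a_1,\dots,a_n))$ are invariant, with the usual signs, under cyclic permutations \cite[Theorem 10.2.2]{KS09}.
\end{enumerate}

The last fact applies to $\RHom^\bullet(F,F)$ for every $F\in D^b(X)$. Represent $F$ by a bounded complex of vector bundles and take for $\cA$ the Dolbeault complex of its endomorphisms. The trace is the integral of the supertrace against the symplectic form.

\subsection{Vanishing of the higher products}

The use of cyclic homology to normalize Calabi--Yau $A_\infty$-structures is well established; see \cite{PS95,KS09,VdB15}. What matters here is that the obstructions lie in a Morita invariant of the Yoneda algebra.

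\begin{lemma}\label{lem:ab}
If $\Perf(A)$ is generated by a semibrick, then $\HH_1(A)=0$.
\end{lemma}

\begin{proof}
Let $\cB$ be the full DG subcategory on the objects of the semibrick. Define a DG subcategory $\cB'$ with the same objects as follows. In degrees $\leq0$ it contains only the multiples of the identities, in degree $1$ a complement of the coboundaries in each morphism space, and in degrees $\geq2$ everything. By the definition of a semibrick, $\cB'\to\cB$ is a quasi-equivalence. Hence $\HH_1(A)=\HH_1(\cB')$. The normalized Hochschild complex of $\cB'$ is spanned by chains $b_0\otimes\dots\otimes b_n$ with $\deg b_0\geq0$ and $\deg b_i\geq1$ for $i\geq1$. They all have total homological degree at most $0$.
\end{proof}

\begin{proposition}\label{prop:bc}
Let $F\in D^b(X)$ and $A=\Ext^\bullet(F,F)$. If $\HH_1(A)=0$, then $F$ is formal.
\end{proposition}

\begin{proof}
Choose a cyclic minimal model $m=m_2+m_3+\cdots$. Cyclic Hochschild cochains are closed under the Gerstenhaber bracket. With the differential $[m_2,-]$, they are identified by the pairing with Connes' cyclic cochains of $A$ \cite{PS95}.

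Suppose that $n\geq3$ and $m_i=0$ for $2<i<n$. The $A_\infty$-relations give $[m_2,m_n]=0$. Since $m_n$ has degree $2-n$, the form $\tr(a_0\,m_n(a_1,\dots,a_n))$ is supported in weight $n$. Its class therefore lies in the dual of $\HC_{n,n}(A)$, which vanishes by \eqref{eqn:inj}. Thus $m_n=[m_2,f]$ for a cyclic cochain $f$ with $n-1$ inputs. The structure $\exp([f,-])(m)$ is again cyclic, and its products with $3,\dots,n$ inputs vanish. It is isomorphic to $m$ by an $A_\infty$-isomorphism which agrees with the identity in arities less than $n-1$. We repeat this for $n=3,4,\dots$. The composite of the isomorphisms converges, and identifies $m$ with $m_2$.
\end{proof}

\section{Non-formality via Periodic Complexes}\label{sec:periodic}

\subsection{The trace identity}

Let $U$ be a $\ZZ/2$-graded vector space with a finite basis of parities $p_i$. For a DG algebra $\cA$ put $\cA_U=\End(U)\otimes\cA=\End_\cA(U\otimes\cA)$. This is a matrix algebra over $\cA$, in which an entry of degree $k$ in position $(i,j)$ has parity $k+p_i+p_j$. Commutators are taken with respect to this parity. Let $N$ be the derivation of $\cA_U$ which multiplies entries of degree $k$ by $k$. It satisfies $Nd-dN=d$. For $A=\Ext^\bullet(F,F)$, the functional
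$$ \tau(c)=\sum_i(-1)^{p_i}\tr(c_{ii}) $$
on $A_U$ vanishes on commutators.

A \emph{Maurer--Cartan element} is an odd element $\delta\in s\cA_U[[s]]$ with $d\delta+\delta^2=0$. It defines a differential $d_\delta=d+[\delta,-]$ on $\cA_U[[s]]$. Put
$$ \rho(\delta)=\delta-N\delta,\qquad \kappa(\delta)=\partial\delta/\partial s. $$
Applying $N$ and $\partial/\partial s$ to the Maurer--Cartan equation shows that both elements are $d_\delta$-closed.

Quasi-coherent sheaves on $X$ have injective dimension at most $2$. Hence $F\in D^b(X)$ is represented by a bounded complex $I$ of injective quasi-coherent sheaves.

\begin{lemma}\label{lem:torsion}
Let $\cA=\End^\bullet(I)$. For every Maurer--Cartan element $\delta$, the class of $\rho(\delta)\kappa(\delta)$ in the cohomology of $(\cA_U[[s]],d_\delta)$ is annihilated by a power of $s$.
\end{lemma}

\begin{proof}
Let $\cT$ be the locally noetherian abelian category of quasi-coherent $\cO_X[s]$-modules $W$ which are the union of their subsheaves $W[s^n]=\ker s^n$. Call $W$ \emph{divisible} if $sW=W$. Put $\Lambda=\CC((s))/\CC[[s]]$. The functor $-\otimes_\CC\Lambda$ is right adjoint to the forgetful functor from $\cT$ to quasi-coherent sheaves. So the objects $I'\otimes\Lambda$ with $I'$ injective are injective in $\cT$, and every object embeds in one of them.

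We first observe that a divisible $W$ has injective dimension at most $2$ in $\cT$. Resolve $W$ by objects $I'\otimes\Lambda$. As these are divisible too, the kernels of $s$ form an injective resolution of the sheaf $W[s]$. Hence $\Ext^3_\cT(T,W)=\Ext^3_X(T,W[s])=0$ whenever $sT=0$. Every noetherian object is a finite extension of such objects $T$, and Baer's criterion gives the claim.

Let $J=U\otimes I\otimes\Lambda$. It is a $\ZZ/2$-graded injective object of $\cT$, and $\End_\cT(J)=\cA_U[[s]]$ by adjunction. The odd endomorphism $D=d_I+\delta$ satisfies $D^2=0$ and $d_\delta=[D,-]$. Put
$$ Z=\ker D,\qquad B=\im D,\qquad \cH=Z/B,\qquad Q=J/B. $$
Since $\delta$ is divisible by $s$, there is an exact sequence of periodic complexes
$$ 0\longrightarrow(U\otimes I,d_I)\longrightarrow(J,D)\stackrel{s}{\longrightarrow}(J,D)\longrightarrow0. $$
It embeds $\cH/s\cH$ in the cohomology of $U\otimes I$, which is coherent. Therefore $\cH=\cH[s^n]+s\cH$ for some $n$, and so $s^n\cH=s^{n+1}\cH$. The object $B$ is divisible, being a quotient of $J$. It follows that $s^nZ$ is divisible. Multiplication by $s^n$ on $Z$ factors through $s^nZ$, hence $s^n$ annihilates
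\begin{equation}\label{eqn:ext}
\Ext^3_\cT(Q,Z)\cong\Ext^2_\cT(Q,B)\cong\Ext^1_\cT(Q,Q).
\end{equation}

The operator $\partial=\partial/\partial s$ acts $\cO_X$-linearly on $J$, and $\kappa=\kappa(\delta)$ equals $\partial D-D\partial$. Thus $\kappa(Z)\subset B$. If $\pi\colon J\to Q$ is the projection, we can therefore write $\pi\kappa=e_0D$ for an even morphism $e_0\colon B\to Q$ in $\cT$. The obstruction to extending $e_0$ to $J$ lies in \eqref{eqn:ext}. So $s^ne_0$ extends to an even morphism $e\colon J\to Q$. Write $D=\bar D\pi$ with $\bar D\colon Q\to J$, and let $h=\bar De$. Then $h$ is odd, $Dh=0$, and $hD=s^n\bar D\pi\kappa=s^nD\kappa$. Hence $s^nD\kappa=d_\delta(h)$.

Finally, let $\nu\in\cA^0$ act on $I^k$ as multiplication by $k$. Then $[\nu,D]=d_I+N\delta$, so that $\rho(\delta)=D+d_\delta(\nu)$. We conclude that $s^n\rho(\delta)\kappa=d_\delta(h+s^n\nu\kappa)$.
\end{proof}

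\noindent{\bf Proof of Proposition \ref{prop:trace}.}
Let $\cA=\End^\bullet(I)$. By formality, a cofibrant replacement of $A$ gives quasi-isomorphisms of DG algebras
$$ A\stackrel{f}{\longleftarrow}\cB\stackrel{g}{\longrightarrow}\cA $$
with $f$ surjective. The Maurer--Cartan element $sx\in A_U[[s]]$ lifts to a Maurer--Cartan element $\beta\in\cB_U[[s]]$. Indeed, if a lift solves the equation modulo $s^n$, then the coefficient of $s^n$ in $d\beta+\beta^2$ is a cocycle in the acyclic complex $\ker(\cB_U\to A_U)$, and can be removed by correcting $\beta$ in order $s^n$. The maps
$$ (A_U[[s]],\,s[x,-])\longleftarrow(\cB_U[[s]],\,d_\beta)\longrightarrow(\cA_U[[s]],\,d_{g(\beta)}) $$
are quasi-isomorphisms, since they are so modulo $s$ and the complexes are $s$-adically complete and torsion-free. They preserve $\rho$, $\kappa$ and products. By Lemma \ref{lem:torsion}, some power of $s$ times
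$$ \rho(sx)\kappa(sx)=s(x-Nx)x=-s\,(Nx)\,x $$
is a commutator with $sx$. Applying $\tau$ gives $\tau((Nx)\,x)=0$. \qed

\subsection{Cycles of morphisms}

We now produce elements $x$ from morphisms between summands. Condition (iii) below is an infinitesimal form of the non-gradability of periodic complexes, a phenomenon studied for finite-dimensional algebras in \cite{Sta15}.

\begin{corollary}\label{cor:cycle}
Let $F$ be formal, and let $G_j$, $j\in\ZZ/n$, be direct summands of $F^{\oplus m}$ for some $m$. Let $a_j\in\Ext^{k_j}(G_j,G_{j+1})$. Assume that
\begin{itemize}
\item[(i)] $a_{j+1}a_j=0$ for all $j$;
\item[(ii)] $\Ext^{k_j+k_{j+1}-2}(G_j,G_{j+2})=0$ for all $j$;
\item[(iii)] there are no $h_j\in\End(G_j)$ with $a_j=h_{j+1}a_j-a_jh_j$ for all $j$.
\end{itemize}
Then $\sum_jk_j=n$. Condition {\rm(iii)} holds if all $G_j$ are indecomposable and all $a_j$ are non-zero.
\end{corollary}

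\begin{proof}
Running through the cycle twice preserves the hypotheses, because a solution of the equations in (iii) can be averaged. So we may assume that $\sum(k_j+1)$ is even, and choose $p_j\in\ZZ/2$ with $p_{j+1}-p_j\equiv k_j+1$. Let $U$ be the sum over $j$ of copies of $\CC^m$ of parity $p_j$. Regard $G_j$ as a summand of the $j$-th copy of $F^{\oplus m}$. Then
$$ \mathfrak h=\bigoplus_j\End(G_j),\quad \mathfrak a=\bigoplus_j\Ext^{k_j}(G_j,G_{j+1}),\quad \mathfrak b=\bigoplus_j\Ext^{2-k_j}(G_{j+1},G_j) $$
are subspaces of $A_U$. The first is even. The other two are odd, and are dual to each other under $\tau$.

By (iii), the element $a=\sum a_j$ is not in $[\mathfrak h,a]$. Choose $b=\sum b_j\in\mathfrak b$ orthogonal to $[\mathfrak h,a]$ with $\tau(ab)\neq0$. For $h\in\mathfrak h$ we have
$$ 0=\tau([h,a]\,b)=\tau(h\,(ab+ba)). $$
Since $ab+ba$ lies in $\bigoplus_j\Ext^2(G_j,G_j)=\mathfrak h^*$, it is zero. Taking $h=\id_{G_j}$ shows that $c=\tau(a_jb_j)$ is independent of $j$. In particular $c\neq0$. By (ii) and Serre duality, $b_jb_{j+1}=0$. Thus $x=a+b$ satisfies $x^2=0$, and Proposition \ref{prop:trace} gives
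$$ 0=\sum_j\bigl(k_j\,\tau(a_jb_j)+(2-k_j)\,\tau(b_ja_j)\bigr)=2c\sum_j(k_j-1). $$

For the last statement, suppose that the $h_j$ exist. Each is the sum of a scalar $\alpha_j$ and a nilpotent endomorphism. The only eigenvalue of $y\mapsto h_{j+1}y-yh_j$ is then $\alpha_{j+1}-\alpha_j$. Hence $\alpha_{j+1}-\alpha_j=1$ for all $j\in\ZZ/n$, which is impossible.
\end{proof}

\section{Formality on K3 and Abelian Surfaces}\label{sec:geometry}

\subsection{Formality for semistable sheaves}

The arguments of this subsection apply equally to Gieseker and to Bridgeland stability. Let $S_1,\dots,S_r$ be pairwise non-isomorphic stable objects with the same reduced Hilbert polynomial, or the same phase $\phi$. Put $S=\bigoplus S_i$, and let $\cS$ be the category of iterated extensions of the $S_i$. It is an abelian category of finite length, closed under kernels, cokernels and extensions in $\mathrm{Coh}(X)$, or in the heart of objects with phases in $(\phi-1,\phi]$. Hence $\cS$ is the heart of a bounded t-structure on $\thick(S)$. We write $\cH^i$ for its cohomology functors. All $\Ext$ groups are taken in $D^b(X)$. Between objects of $\cS$ they vanish outside degrees $0,1,2$.

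By \S\ref{sec:morita}, or by \cite{Dav24}, $S$ is formal. So $\thick(S)\simeq\Perf(\Ext^\bullet(S,S))$, and the objects of $\cS$ correspond to twisted complexes $(W,\delta)$. Here $W=\bigoplus W_i$ is a finite-dimensional vector space, and
$$ \delta\in\bigoplus_{i,j}\Hom(W_i,W_j)\otimes\Ext^1(S_i,S_j) $$
is strictly triangular with $\delta^2=0$. The morphism complexes are
\begin{equation}\label{eqn:tw}
\bigoplus_{i,j}\Hom(W_i,W'_j)\otimes\Ext^\bullet(S_i,S_j),\qquad d\varphi=\delta'\varphi-(-1)^{\deg\varphi}\varphi\delta.
\end{equation}
In particular, a morphism in $\cS$ is a collection of linear maps $W_i\to W_i'$ intertwining $\delta$ and $\delta'$.

\begin{lemma}\label{lem:lift}
Assume that no $S_i$ is rigid. Let $\varphi\colon L\to M$ be a non-zero morphism in $\cS$. Then there is an epimorphism $M'\to M$ in $\cS$, whose kernel is an iterated extension of copies of $M$, such that $\varphi$ does not lift to $M'$.
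\end{lemma}

\begin{proof}
Write $M=(W,\delta)$ and $L=(V,\varepsilon)$. Choose non-zero classes $\theta_i\in\Ext^1(S_i,S_i)$ and put $\theta=\sum\id_{W_i}\otimes\,\theta_i$. We have $\Ext^2(S_i,S_j)=0$ for $i\neq j$, and the product on $\Ext^1(S_i,S_i)$ is skew-symmetric. Therefore $\theta^2=0$ and $\theta\delta+\delta\theta=0$. So
$$ M_n=(W\otimes\CC[t]/t^n,\ \delta+t\theta) $$
is a twisted complex. The powers of $t$ filter it with quotients $M$, and reduction modulo $t$ is an epimorphism $M_n\to M$.

Choose $i$ with $\varphi_i\neq0$, and a linear form on $\Ext^1(S_i,S_i)$ with value $1$ on $\theta_i$. Applying it to the $(i,i)$ components of $\delta$ and $\varepsilon$ gives nilpotent endomorphisms $\xi$ of $W_i$ and $\eta$ of $V_i$. Say $\xi^m=0$ and $\eta^m=0$. A lift $\psi\colon L\to M_n$ of $\varphi$ satisfies $t\psi_i=\psi_i\eta-\xi\psi_i$. Iterating gives $t^{2m}\psi_i=0$. For $n>2m$ this contradicts $\varphi_i\neq0$.
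\end{proof}

\begin{lemma}\label{lem:colim}
Assume that no $S_i$ is rigid. Let $M\in\cS$, and let $L_0\to L_1\to\cdots$ be a direct system in $\cS$. If $\varinjlim\Ext^1(M,L_n)=0$, then $\varinjlim\Ext^2(M,L_n)=0$.
\end{lemma}

\begin{proof}
Put $T^i(M)=\varprojlim\Ext^i(L_n,M)$. By Serre duality, we know that $T^1(M)=0$ and must show that $T^0(M)=0$. Inverse limits of finite-dimensional spaces are exact, so the $T^i$ have long exact sequences. Hence $T^1$ vanishes on iterated extensions of $M$, and $T^0(M')\to T^0(M)$ is surjective for every $M'\to M$ as in Lemma \ref{lem:lift}. By that lemma, every component $L_n\to M$ of an element of $T^0(M)$ is zero.
\end{proof}

The next statement is known for hereditary categories \cite{Bru07}. For sheaves of finite length it follows from the theorem of Hopkins and Neeman \cite{Nee92}.

\begin{proposition}\label{prop:thick}
Assume that no $S_i$ is rigid. Then $\cH^j(G)\in\thick(G)$ for all $G\in\thick(S)$ and all $j$. For every $F\in\cS$, the category $\thick(F)$ is generated by a semibrick contained in $\cS$.
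\end{proposition}

\begin{proof}
Put $Y_0=\cH^j(G)$, and define inductively
$$ Y_{n+1}=\cone\Bigl(\bigoplus_k\Hom(G[k],Y_n)\otimes G[k]\longrightarrow Y_n\Bigr). $$
Then $\varinjlim\Ext^\bullet(G,Y_n)=0$, and the cone of $Y_0\to Y_n$ lies in $\thick(G)$. The truncation filtrations give the spectral sequence
\begin{equation}\label{eqn:ss}
E_2^{p,q}=\bigoplus_i\Ext^p(\cH^i(G),\cH^{i+q}(Y_n))\ \Longrightarrow\ \Ext^{p+q}(G,Y_n),
\end{equation}
see \cite[Proposition 2.4]{Oka06}. It is compatible with the maps $Y_n\to Y_{n+1}$, and is concentrated in the columns $p=0,1,2$. Its direct limit over $n$ therefore converges to zero. No differential starts or ends in the column $p=1$, so this column vanishes in the limit. By Lemma \ref{lem:colim}, so does the column $p=2$. There are then no differentials, and the column $p=0$ vanishes as well.

In particular $\varinjlim\Ext^p(Y_0,\cH^k(Y_n))=0$ for all $p$ and $k$. By \eqref{eqn:ss} with $Y_0$ in place of $G$, we get $\varinjlim\Hom(Y_0,Y_n)=0$. So the map $Y_0\to Y_n$ is zero for some $n$, and $Y_0[1]$ is a direct summand of its cone. This proves the first statement.

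Applying it to cones, we see that $\thick(F)\cap\cS$ is closed under kernels and cokernels in $\cS$. It is thus an abelian category of finite length. By Schur's lemma, the distinct composition factors of $F$ in this category form a semibrick. They lie in $\thick(F)$ and generate it.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:main}.}
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are Lemma \ref{lem:ab} and Proposition \ref{prop:bc}. Let $F$ be semistable and formal, with distinct stable factors $S_1,\dots,S_r$. Formality gives $\Perf(A)\simeq\thick(F)$. If no $S_i$ is rigid, (a) follows from Proposition \ref{prop:thick}.

Suppose that the stability is generic and that $S_1$ is rigid. The Mukai vector of each $S_i$ is a positive multiple of that of $S_1$, and $\chi(S_1,S_1)=2$. Hence $\chi(S_1,S_i)>0$, so there is a non-zero morphism between $S_1$ and $S_i$ in one direction or the other. Thus $r=1$ and $F\cong S_1^{\oplus n}$, and (a) holds again. \qed

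\medskip

We now construct formal semistable sheaves which are far from polystable. The $S_i$ are allowed to be rigid. Let $\Gamma$ be an acyclic quiver on the vertices $1,\dots,r$, and assign to its arrows $\alpha\colon i\to j$ linearly independent classes $e_\alpha\in\Ext^1(S_i,S_j)$. For a representation $M$ of $\Gamma$, the element $\delta=\sum M_\alpha\otimes e_\alpha$ has square zero, because $\Ext^2(S_i,S_j)=0$ for $i\ne j$. Let $F_M\in\cS$ be the corresponding object.

\begin{proposition}\label{prop:examples}
We have $\End(F_M)=\End_\Gamma(M)$. If $\Ext^1_\Gamma(M,M)=0$, then $F_M$ is formal. In particular, for every $X$ and every polarization, each finite-dimensional path algebra is the endomorphism algebra of a formal semistable sheaf.
\end{proposition}

\begin{proof}
The first claim is clear from \eqref{eqn:tw}. We put a second grading, by \emph{level}, on the algebra $\Ext^\bullet(S,S)$. Give $\Ext^0$ level $0$ and $\Ext^2$ level $2$. If there are arrows $i\to j$, complete their classes $e_\alpha$ to a basis of $\Ext^1(S_i,S_j)$. Give the $e_\alpha$ level $0$, and the corresponding members of the dual basis of $\Ext^1(S_j,S_i)$ level $2$. The remaining members of these bases, and the remaining groups $\Ext^1(S_i,S_j)$, have level $1$.

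As $\delta$ has level $0$, the DG algebra $\cA$ given by \eqref{eqn:tw} for $F_M$ is a sum of subcomplexes $\cA_l$ of level $l=0,1,2$. The complex $\cA_0$ is the standard complex computing $\Ext^\bullet_\Gamma(M,M)$, the complex $\cA_2$ is its shifted dual, and $\cA_1$ lies in degree $1$. So $\cA_l$ has cohomology only in degree $l$. The sum over $l$ of the canonical truncations of $\cA_l$ in degrees $\leq l$ is then a DG subalgebra which maps quasi-isomorphically both to $\cA$ and to its cohomology.

For the last claim take $M=\CC\Gamma$, and for the $S_i$ the ideal sheaves of distinct finite subschemes of a common length $\ell\gg0$. They satisfy $\dim\Ext^1(S_i,S_j)\geq2\ell-2$.
\end{proof}

\subsection{Formality for derived objects}

We now drop all stability assumptions.

\medskip

\noindent{\bf Proof of Theorem \ref{thm:indec}.}
If $\End(F)=\CC$ and $\Ext^{<0}(F,F)=0$, then condition (a) of Theorem \ref{thm:main} holds, so $F$ is formal. The converse is the case $n=1$ of the last statement, which we now prove. Let $F$ be formal, and suppose that there is a cycle of non-zero non-invertible morphisms $a_j\colon G_j\to G_{j+1}[k_j]$ with $\sum k_j\leq0$. Choose one with $n$ minimal. It suffices to arrange conditions (i) and (ii) of Corollary \ref{cor:cycle}, which then gives the contradiction $\sum k_j=n$.

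Let $n=1$, and choose $k=k_1\leq0$ as small as possible. Then (ii) holds, since $2k-2<k$. If $k<0$, then $a_1^2=0$ for degree reasons. If $k=0$, replace $a_1$ by a non-zero element of the last non-zero power of the radical of $\End(G_1)$. This gives (i).

Let $n\geq2$. The composite $a_{j+1}a_j$ is not invertible, as the objects are indecomposable. By the minimality of $n$ it is zero, which is (i). Suppose that there is a non-zero $c\in\Ext^{k_j+k_{j+1}-2}(G_j,G_{j+2})$. If $c$ is not invertible, replace $a_j,a_{j+1}$ by $c$. If $c$ is invertible and $n\geq3$, replace $a_j,a_{j+1},a_{j+2}$ by $a_{j+2}c$. Either way we get a shorter cycle of smaller total degree, which is impossible. If $c$ is invertible and $n=2$, then $G_j\cong G_j[k_1+k_2-2]$, so $k_1+k_2=2$, contrary to our assumption. This proves (ii). \qed

\begin{corollary}
Let $F$ be a semistable sheaf all of whose stable factors are isomorphic, or a sheaf of finite length. Then $F$ is formal if and only if it is polystable.
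\end{corollary}

\begin{proof}
An indecomposable summand $G$ of $F$ has a single stable factor $S$ up to isomorphism. So it has a non-zero endomorphism $G\twoheadrightarrow S\hookrightarrow G$. If $F$ is formal, this is invertible by Theorem \ref{thm:indec}, and $G\cong S$. The converse follows from Theorem \ref{thm:main}.
\end{proof}

Recall that $S$ is \emph{spherical} if $\Ext^\bullet(S,S)=\CC\oplus\CC[-2]$. On curves, the injectivity of the Petri map was used in \cite{Pol04,Bud23} to remove the higher products which govern Brill--Noether loci. On K3 surfaces it is equivalent to formality.

\begin{theorem}\label{thm:petri}
Let $S\in D^b(X)$ be spherical, and let $G$ be indecomposable and not a shift of $S$. Then $S\oplus G$ is formal if and only if $\End(G)=\CC$, $\Ext^{<0}(G,G)=0$, and there is an integer $k$ such that $\Ext^i(S,G)=0$ for $i\neq k,k+1$ and the composition map
$$ \mu\colon\Ext^k(S,G)\otimes\Ext^{1-k}(G,S)\longrightarrow\Ext^1(G,G) $$
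is injective.
\end{theorem}

\begin{proof}
Let $S\oplus G$ be formal. Theorem \ref{thm:indec} gives the conditions on $\Ext^{\leq0}(G,G)$. If $\Ext^i(S,G)$ and $\Ext^j(S,G)$ are non-zero, then Serre duality gives a cycle of total degree $i+2-j$, so $j-i\leq1$. Hence $\Ext^\bullet(S,G)$ lies in two consecutive degrees $k,k+1$.

Suppose that $\ker\mu$ contains a non-zero element $\sum_{l=1}^m u_l\otimes v_l$, with the $u_l$ and the $v_l$ linearly independent. We apply Corollary \ref{cor:cycle} with $G_1=S^{\oplus m}$, $G_2=G$, $a_1=(u_l)$ and $a_2=(v_l)$. Condition (i) holds because $a_1a_2=\sum u_lv_l=0$ and $\Ext^1(S,S)=0$. Condition (ii) holds because $\Ext^{-1}(G_j,G_j)=0$. In (iii), $h_2$ would be a scalar $\alpha$, and by linear independence the two equations would give $h_1=\alpha-1$ and $h_1=\alpha+1$. So (iii) holds too. But the total degree is $1$, while $n=2$. Thus $\mu$ is injective.

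Conversely, we verify condition (a) of Theorem \ref{thm:main}. We work in $\Perf(A)$, and denote again by $S$ and $G$ the two summands of the free module. The graded morphism spaces between them are the same as in $D^b(X)$. After shifting $G$ we may assume $k=0$. Put $P=\Hom(S,G)$ and $Z=\cone(P\otimes S\to G)$. Then $S$ and $Z$ generate $\Perf(A)$. We have $\Ext^{\leq0}(S,Z)=0$, since $\Hom(S,P\otimes S)\to P$ is bijective and $\Ext^1(S,S)=0$. We have $\Ext^{\leq0}(Z,S)=0$, since $\Ext^{\leq0}(G,S)=0$. For $i\leq0$ the first vanishing gives $\Ext^i(Z,Z)\cong\Ext^i(G,Z)$. This group is zero for $i<0$, and for $i=0$ we get an exact sequence
\begin{equation}\label{eqn:petri}
0\longrightarrow\End(G)\longrightarrow\End(Z)\longrightarrow\ker\mu\longrightarrow0.
\end{equation}
So $S,Z$ is a semibrick.
\end{proof}

\begin{corollary}
Let $X$ be a K3 surface.
\begin{enumerate}
\item Let $L$ be a globally generated line bundle on a smooth connected curve in $X$. Then $\cO_X\oplus L$ is formal if and only if the kernel of $H^0(L)\otimes\cO_X\to L$, which is the dual of the Lazarsfeld--Mukai bundle \cite{Laz86}, is simple.
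\item Let $T\subset X$ be a finite subscheme of length at least $2$. Then the slope-polystable sheaf $\cO_X\oplus\cI_T$ is not formal.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $S=\cO_X$. In (1) we have $k=0$, and the derivation of \eqref{eqn:petri} is also valid in $D^b(X)$, where $Z[-1]$ is the kernel in question. In (2) both $H^1(\cI_T)$ and $H^2(\cI_T)$ are non-zero, so $k=1$. Every morphism $\cO_X\to\cI_T[1]$ factors through $\cO_T$, and hence vanishes on $\cI_T\subset\cO_X$. So $\mu$ is the zero map on a non-zero space.
\end{proof}

\begin{remark}\label{rmk:kummer}
Some hypothesis is needed for the implication (c)$\Rightarrow$(b). Let $X$ be the Kummer surface of a product $E\times E'$ of elliptic curves, so that $D^b(X)$ is the $\{\pm1\}$-equivariant derived category of $E\times E'$ \cite{BKR01}. Let $T$ be a tilting bundle on the weighted projective line $[E/\{\pm1\}]$ \cite{GL87}, and put $F=T\boxtimes\cO_0$. Then $\RHom^\bullet(F,F)$ is the invariant part of $\RHom_E^\bullet(T,T)\otimes\CC[\theta]/\theta^2$, where $\theta$ is anti-invariant of degree $1$. The summand without $\theta$ has cohomology only in degree $0$. By Serre duality, the other has cohomology only in degree $2$. Giving $\theta$ level $2$, we see as in Proposition \ref{prop:examples} that $F$ is formal. On the other hand, $\thick(F)$ consists of all equivariant complexes supported on $E\times0$. Its first Hochschild homology contains the invariant part of $\HH_1(E)\otimes\HH_0(\CC[\theta]/\theta^2)$. This is non-zero, since both a holomorphic $1$-form on $E$ and the class of $1\otimes\theta$ are anti-invariant.
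\end{remark}

\end{document}
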